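\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\erf}{\operatorname{erf}}
\newcommand{\sech}{\operatorname{sech}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ep}{\quad\rule{7pt}{7pt}\medskip}
\newcommand{\pf}{\noindent{\bf Proof}\quad}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]

\begin{document}

\title{Divergence and Optimal Truncation of\\ Berry's Adiabatic Iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Berry's adiabatic iteration diagonalizes a slowly varying Hamiltonian over and over again. In 1987 Berry argued that it diverges, and that it does so in a universal way. For two--level systems with a generic complex eigenvalue crossing, we prove that the iterated gaps tend to infinity at every time and for every value of the adiabatic parameter. We also classify the analytic Hamiltonians for which they converge. In the adiabatic limit we determine the leading behavior of the iterated couplings up to $e$ times the optimal order. They trace Berry's spirals, with an amplitude governed by a new universal function. In the optimal iterated frame, the transition follows an error function.
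\end{abstract}

\section{Introduction}

Consider the Schr\"odinger equation
\begin{equation}\label{SE}
i\,\eps\,\psi'(t)=H_0(t)\,\psi(t),\qquad \eps>0,
\end{equation}
where $H_0(t)$ is a smooth, traceless, Hermitian $2\times2$ matrix with non--zero eigenvalues $\pm E_0(t)/2$. In a basis of instantaneous eigenvectors, (\ref{SE}) becomes another Schr\"odinger equation, whose Hamiltonian is diagonal up to $O(\eps)$. Berry's adiabatic iteration \cite{B87} repeats this change of basis indefinitely. Given $H_k$, one chooses $U_k(t)\in SU(2)$ so that $U_k^{-1}U_k'$ is off--diagonal and $U_k^{-1}H_kU_k=\frac12E_k\sigma_z$, with $E_k>0$ and $\sigma_z=\mathrm{diag}(1,-1)$. One then sets
\begin{equation}\label{iter}
H_{k+1}=\tfrac12E_k\,\sigma_z-i\,\eps\,U_k^{-1}U_k'.
\end{equation}
The vector $U_{k-1}^{-1}\cdots U_0^{-1}\psi$ solves the equation with Hamiltonian $H_k$.

The construction commutes with changes of the time variable. We use $\int E_0\,dt$ as the time, so that $E_0=1$. For $k\ge1$ we can write
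\begin{equation}\label{Hk}
H_k=\frac12\begin{pmatrix}E_{k-1}&\overline{y_k}\\ y_k&-E_{k-1}\end{pmatrix},
\qquad E_k^2=1+\sum_{j=1}^k|y_j|^2,\qquad y_1=\eps\,c(t).
\end{equation}
The gaps never close, so the iteration is defined for all $k$ and $\eps$. It is determined by the coupling $c$, which does not depend on $\eps$ and can be any smooth complex function. Each $U_k$ is unique up to a constant diagonal factor. For $k\ge1$ we fix this factor by making the diagonal entries of $U_k(t_0)$ positive at a reference time $t_0$.

Neglecting $y_{k+1}$ gives Berry's $k^{\rm th}$ approximation to the phase of a solution. It is the sum of the dynamical phase $(2\eps)^{-1}\int E_k\,dt$ and the geometric phases of $U_0,\dots,U_k$. On heuristic grounds, Berry made two predictions. The first is that non--adiabatic effects force these approximations to diverge. The second is that, for analytic Hamiltonians, the loops traced by the directions of the $H_k$ become sinusoidal spirals. These shrink until $k$ is of order $1/\eps$, when their size is comparable to the transition amplitude, and then grow factorially.

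The purpose of this paper is to prove precise versions of both predictions.

For real analytic $c$, put $c^*(t)=\overline{c(\bar t)}$. We say that the coupling {\it has a complex pole} if $c$ and $c^*$ can be continued along some path to a point $t_1\notin\R$ with the following property. Both are meromorphic functions of $w=(t-t_1)^{1/N}$ near $w=0$, for some $N$, and $c\,dt/dw$ or $c^*\,dt/dw$ has a pole at $w=0$. A generic eigenvalue crossing produces such a point, as we explain at the end of this section.

\begin{thm}\label{T1}
Let $c$ be real analytic on an open interval $I$, and let $\eps>0$ be arbitrary.

1) Suppose that $E_k(t_0)$ is bounded in $k$ at one time $t_0\in I$. Then there are entire functions $t(s)$, $f(s)$ and $f^*(s)$, with $t(0)=t_0$ and $t'(0)>0$, such that near $s=0$,
\begin{equation}\label{unif}
c(t(s))\,t'(s)=f(s),\qquad c^*(t(s))\,t'(s)=f^*(s).
\end{equation}
The map $c\mapsto(y_k(t_0))_{k\ge1}$ is a bijection from the set of analytic germs at $t_0$ for which $E_k(t_0)$ is bounded onto $\ell^2$.

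2) If the coupling has a complex pole, then $E_k(t)\to\infty$ as $k\to\infty$, for every $t\in I$. Consequently, $\int_JE_k\,dt\to\infty$ for every interval $J\subset I$ of positive length.
\end{thm}

For the second prediction we take $I=\R$ and $t_0=0$, and we assume that one pair of singularities dominates. Let $0<T<T_1$, and set
\[
\Omega=\{\,t\in\C:\ |\Im t|<\min(T_1,\ T+|\Re t|)\,\}.
\]
{\bf Hypothesis (A)}\quad {\it The coupling $c$ is holomorphic in $\Omega$, and
\[
(T\mp it)\,c(t)\to\gamma_\pm\qquad\mbox{as }t\to\mp iT\mbox{ in }\Omega .
\]
For some $a>0$, $|t|^{1+a}c(t)$ is bounded in $\Omega$ outside each neighborhood of $\{\pm iT\}$.}

\medskip\noindent We write $g=\gamma_+\overline{\gamma_-}$.

\begin{thm}\label{T2}
There is a function $\Phi(p;g)$, holomorphic for $|p|<e$ and $g\in\C$, with
\begin{equation}\label{Phi}
\Phi(p;g)=1-\frac5{12}\,g\,p^2+O(p^4),\qquad
\Phi(1;g)=\frac{\sin(\pi\sqrt g/2)}{\pi\sqrt g/2},
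\end{equation}
such that the following statements hold for every coupling that satisfies (A).

1) Fix $\tau_0<e$ and put $\tau=\eps k/T$. As $k\to\infty$, uniformly for $0<\tau\le\tau_0$ and $t\in\R$,
\begin{equation}\label{shape}
y_k(t)=(k-1)!\,\eps^k\left\{\frac{\gamma_+\,\Phi(\tau;g)}{(T-it)^k}
+(-1)^{k-1}\,\frac{\gamma_-\,\Phi(\tau;\bar g)}{(T+it)^k}+o(T^{-k})\right\}.
\end{equation}

2) Let $k=T/\eps+o(\eps^{-1/2})$ and $\Theta(t)=(2\eps)^{-1}\int_0^tE_{k-1}\,ds$. Let
\[
\psi=U_0\cdots U_{k-1}\begin{pmatrix}a_1\,e^{-i\Theta}\\ a_2\,e^{i\Theta}\end{pmatrix}
\]
be the solution of (\ref{SE}) with $a_1(-\infty)=1$ and $a_2(-\infty)=0$. As $\eps\to0$, uniformly for $t\in\R$, we have $a_1(t)=1+O(e^{-2T/\eps})$ and
\begin{equation}\label{hist}
a_2(t)=-i\pi\,\gamma_+\,\Phi(1;g)\ e^{-T/\eps}\ \frac12\left\{1+\erf\Big(\frac t{\sqrt{2\eps T}}\Big)\right\}+o(e^{-T/\eps}).
\end{equation}
\end{thm}

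\noindent{\bf Remarks}\newline
{\bf 1.} If $H_0$ is real symmetric, each $y_k$ is a real function times a constant, and the geometric phases of $U_1,U_2,\dots$ vanish. Theorem \ref{T1} then shows that Berry's phase approximations tend monotonically to infinity. For complex $H_0$ it shows that their dynamical parts do. We do not exclude a cancellation against the geometric parts in that case.\newline
{\bf 2.} Divergence does not require a transition. For the Rosen--Zener coupling
\begin{equation}\label{RZ}
c(t)=\frac{\pi\gamma}{2T}\,\sech\Big(\frac{\pi t}{2T}\Big),\qquad\gamma>0,
\end{equation}
the transition probability is exactly $\sin^2(\pi\gamma/2)\sech^2(T/\eps)$ \cite{RZ}. It vanishes for all $\eps$ when $\gamma=2$. Both theorems apply nevertheless, with $\gamma_\pm=\gamma$.\newline
{\bf 3.} The direction of $H_k$ has stereographic coordinate $y_k/(E_k+E_{k-1})\simeq y_k/2$. The curve $t\mapsto(1-it/T)^{-k}$ is the sinusoidal spiral $r=\cos^k(\vartheta/k)$. By (\ref{shape}), the $k^{\rm th}$ loop is, to leading order, a real linear image of this spiral. It is the spiral itself when $\gamma_-=0$, and a segment when $H_0$ is real.\newline
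{\bf 4.} We have $\Phi(\tau;\bar g)=\overline{\Phi(\tau;g)}$, and the zeros of $\Phi(\,\cdot\,;g)$ are isolated. From (\ref{shape}) and Stirling's formula,
\[
\sup_t|y_k(t)|=\sqrt{2\pi/k}\ \,e^{-\tau(1-\log\tau)T/\eps}\,
\big\{(|\gamma_+|+|\gamma_-|)\,|\Phi(\tau;g)|+o(1)\big\}.
\]
The exponential factor decreases until $\tau=1$, where it equals $e^{-T/\eps}$. It then increases, and it returns to $1$ at $\tau=e$.\newline
{\bf 5.} The linearized iteration is repeated differentiation, and it would give (\ref{shape}) with $\Phi\equiv1$. Thus the nonlinear terms change the leading order whenever $g\ne0$. They are what produces the correct transition amplitude at $\tau=1$.

\medskip
We next relate these theorems to earlier work. Repeated changes of frame go back to Garrido \cite{G}. They are now used under the name of superadiabatic iterations in magnetic resonance \cite{D} and quantum control \cite{ICM}. Joye and Pfister \cite{JP} truncated an iterative scheme of this kind optimally and proved exponentially small upper bounds, as Nenciu \cite{N} did with a related construction. These results hold in much greater generality than ours, but they give neither the sharp exponent nor the leading term, and they do not address $k\to\infty$.

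Sharp results are known for a different construction, in which one truncates a power series in $\eps$. Berry \cite{B90} and Berry and Lim \cite{BL} predicted the error function law for that series. Hagedorn and Joye \cite{HJ} proved it for one family of Hamiltonians, and Betz and Teufel \cite{BT1,BT2} proved it in the generic case. These theorems do not apply to (\ref{iter}). Each $y_k$ with $k\ge2$ contains $\eps$ to infinitely many orders, and all of these orders contribute when $k$ is comparable to $1/\eps$. In the series, the amplitude of the late terms is the constant $\Phi(1;g)$, whatever the value of $\tau$.

Gjaja and Bhattacharjee \cite{GB} found factorial growth in the classical analogue of the iteration, and argued that it is unrelated to transitions. Bhattacharjee \cite{Bh} has recently returned to this question for reflectionless oscillators, and has shown that the exact solution is a linearly unstable fixed point of a phase--integral iteration. Such arguments describe the regime of small couplings. They leave open what happens after the couplings have become large, when the growing gaps act against further growth. We know of no earlier proof that (\ref{iter}) diverges at a fixed $\eps$, and of no earlier rigorous asymptotics for its couplings.

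Several of our tools are borrowed. From \cite{HJ} we take the reduction of the highest order poles to a numerical recurrence, the identification of its limit through a known transition amplitude, and the Gaussian evaluation of the oscillatory integrals. Our majorants are a version of the norms of \cite{BT2}. Cauchy estimates on shrinking domains are standard in this subject; see, {\it e.g.}, \cite{JP}. The contour in Lemma \ref{darboux} is that of Flajolet and Odlyzko \cite{FO}.

\medskip
Finally, we explain why our hypotheses are natural; compare \cite{BL,BT2}. In the original time $u$, write $H_0=\frac12B(u)\cdot\sigma$, and let $\theta$ and $\varphi$ be the polar angles of $B$. Up to a constant phase,
\[
c\,dt=e^{\,i\int\cos\theta\,d\varphi}\,(d\theta+i\sin\theta\,d\varphi).
\]
A generic crossing is a simple zero $u_1$ of $B\cdot B$ whose image $t_1$ is not real. Choose the polar axis so that $B_z(u_1)\ne0$, and put $v=(u-u_1)^{1/2}$. Then $\cos\theta\,d\varphi$ and $\sin\theta\,d\varphi$ are holomorphic forms in $v$. Also $d\theta=\pm i\,dv/v$ up to a holomorphic form, and $t-t_1$ vanishes like $v^3$. So the coupling has a complex pole, and $c\,c^*\simeq-\frac19(t-t_1)^{-2}$. When this crossing and its conjugate dominate in the sense of (A), we have $g=1/9$. In particular, the iteration diverges for the Landau--Zener Hamiltonian at every sweep rate.

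In Section \ref{S2} we turn (\ref{iter}) into a scalar recurrence and construct majorants for it. Section \ref{S3} estimates the majorants and constructs $\Phi$. Section \ref{S4} gives the asymptotics of the couplings, and Section \ref{S5} evaluates the transition integral. Section \ref{S6} studies an infinite system of differential equations that describes all convergent iterations. The theorems are proven in Section \ref{S7}.

\section{The Recurrence and Its Formal Expansion}\label{S2}

For $k\ge1$, put $z_k=y_k/(E_k+E_{k-1})$. A direct computation gives
\begin{equation}\label{Wdef}
U_k=W(z_k)\,e^{-i\alpha_k\sigma_z},\qquad
W(z)=\frac1{\sqrt{1+|z|^2}}\begin{pmatrix}1&-\bar z\\ z&1\end{pmatrix},
\end{equation}
where $\alpha_k(t_0)=0$ and
\[
\alpha_k'=\frac{\Im(\bar z_kz_k')}{1+|z_k|^2},\qquad
y_{k+1}=-\frac{2i\eps\,e^{-2i\alpha_k}\,z_k'}{1+|z_k|^2}.
\]
To remove the non--local phases, we define
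\[
\omega_k=2\sum_{j=1}^{k-1}\alpha_j,\qquad \eta_k=e^{i\omega_k}y_k,\qquad
b_k=\eps\,\omega_k',\qquad P=-i\eps\,\frac d{dt},
\]
and we write $\eta_k^*$ for the conjugate of $\eta_k$. Then $\eta_1=\eps c$, $\eta_1^*=\eps c^*$, $b_1=0$, and
\begin{equation}\label{rec}
\begin{aligned}
&E_k=\Big(1+\sum_{j\le k}\eta_j\eta_j^*\Big)^{1/2},\qquad
\zeta_k=\frac{\eta_k}{E_k+E_{k-1}},\qquad \zeta_k^*=\frac{\eta_k^*}{E_k+E_{k-1}},\\
&\eta_{k+1}=\frac{2\,(P-b_k)\,\zeta_k}{1+\zeta_k\zeta_k^*},\qquad
\eta_{k+1}^*=\frac{2\,(-P-b_k)\,\zeta_k^*}{1+\zeta_k\zeta_k^*},\\
&b_{k+1}=b_k+\tfrac12\,(\zeta_k^*\,\eta_{k+1}+\zeta_k\,\eta_{k+1}^*).
\end{aligned}
\end{equation}
For fixed real $t$, all these quantities are real analytic functions of $\eps\in\R$. Hence they equal their Taylor series at $\eps=0$ inside the interval of convergence. We write
\begin{equation}\label{expand}
\eta_k(t)=\sum_{m\ge0}\eps^{k+m}\,\eta_{k,m}(t).
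\end{equation}
By induction, $\eta_{k,m}$ is a polynomial in $c$, $c^*$ and their derivatives. It is homogeneous of weight $k+m$ if $l^{\rm th}$ derivatives are given weight $l+1$.

\medskip\noindent{\bf The highest order poles.}\quad
Let $D=x^2\,d/dx$, so that $Dx^n=n\,x^{n+1}$. Define formal power series in $x$ by $u_1=x$, $e_0=1$, and
\begin{equation}\label{model}
e_k=\Big(1+g\sum_{j\le k}(-1)^{j-1}u_j^2\Big)^{1/2},\quad
w_k=\frac{u_k}{e_k+e_{k-1}},\quad
u_{k+1}=\frac{2\,Dw_k}{1+(-1)^{k-1}g\,w_k^2}.
\end{equation}
They have the form
\begin{equation}\label{betadef}
u_k=\sum_{m\ge0}(k+m-1)!\ \beta_{k,m}(g)\ x^{k+m}.
\end{equation}
The $\beta_{k,m}$ are real polynomials in $g$, and they vanish for odd $m$.

On functions of $x=\eps/(T-it)$ we have $P=D$. If $\eta_1=\gamma_+x$ and $\eta_1^*=\overline{\gamma_-}\,x$, the solution of (\ref{rec}) is
\begin{equation}\label{top1}
\eta_k=\gamma_+\,u_k,\qquad \eta_k^*=(-1)^{k-1}\,\overline{\gamma_-}\,u_k,\qquad b_k=0.
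\end{equation}
Indeed, the two terms in the increment of $b_k$ cancel. On functions of $x=\eps/(T+it)$ we have $P=-D$. If $\eta_1=\gamma_-x$ and $\eta_1^*=\overline{\gamma_+}\,x$, the solution is
\begin{equation}\label{top2}
\eta_k=(-1)^{k-1}\gamma_-\,u_k,\qquad \eta_k^*=\overline{\gamma_+}\,u_k,\qquad b_k=0,
\end{equation}
where now $u_k$ is computed with $\bar g$ in place of $g$.

\medskip\noindent{\bf Majorants.}\quad
Given $M>0$, define series with non--negative coefficients by $Y_1=Mx$, $B_1=0$, and
\begin{equation}\label{maj}
S_k=\sum_{j\le k}Y_j^2,\quad Z_k=\frac{Y_k}{1-S_k},\quad
Y_{k+1}=\frac{DZ_k+B_kZ_k}{1-Z_k^2},\quad B_{k+1}=B_k+Z_kY_{k+1}.
\end{equation}
The series $Y_k$ is divisible by $x^k$, and $S_k$ and $B_k$ are divisible by $x^2$.

Fix $t\in\R$ and $d>0$. For $f=\sum_{n\ge1}\eps^nf_n$ and $F=\sum_{n\ge1}F_nx^n$, we write $f\prec F$ if
\[
|f_n^{(l)}(t)|\le F_n\ n(n+1)\cdots(n+l-1)\ d^{-n-l}\qquad\mbox{for all }n\ge1,\ l\ge0.
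\]
This says that the Taylor series of $f_n(t+z)$ is dominated term by term by that of $F_n\,(d-z)^{-n}$. The relation is therefore preserved by sums and products, and $f\prec F$ implies $Pf\prec DF$.

\begin{lem}\label{major}
Suppose $\eta_1\prec Mx$ and $\eta_1^*\prec Mx$. Then $\eta_k\prec Y_k$, $\eta_k^*\prec Y_k$, $E_k^2-1\prec S_k$, $b_k\prec B_k$, and
\begin{equation}\label{tail}
\eta_k-P^{k-j}\eta_j\ \prec\ Y_k-D^{k-j}Y_j\qquad\mbox{for }j\le k.
\end{equation}
The same is true for solutions of (\ref{rec}) in formal series in $x$, with $P=D$ and with $\prec$ meaning domination of coefficients.
\end{lem}

\pf We use induction on $k$. Write $2\zeta_k=(1+\nu)\eta_k$ and $(1+\zeta_k\zeta_k^*)^{-1}=1+\mu$. Both $E_k-1$ and $E_{k-1}-1$ are majorized by $1-(1-S_k)^{1/2}$. Thus $\nu$ is majorized by $(1-S_k)^{-1/2}-1$, and hence by $(1-S_k)^{-1}-1$. It follows that $2\zeta_k\prec Z_k$, $2\zeta_k^*\prec Z_k$, and $\mu\prec(1-Z_k^2)^{-1}-1$. Now
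\[
\eta_{k+1}-P\eta_k=P(\nu\eta_k)+2\mu P\zeta_k-2(1+\mu)\,b_k\zeta_k .
\]
The majorants of these three terms add up to $Y_{k+1}-DY_k$. The same argument applies to $\eta_{k+1}^*$, and the bound on $b_{k+1}$ follows. Applying powers of $P$ and summing gives (\ref{tail}).\ep

\section{Analysis of the Majorants}\label{S3}

We normalize the coefficients of $Y_k$ as in (\ref{betadef}), by writing
\[
Y_k=\sum_{m\ge0}(k+m-1)!\ A_{k,m}\ x^{k+m}.
\]
For a series $F$ with non--negative coefficients, we put $\|F\|_\rho=F(1/\rho)$. This quantity is multiplicative in $F$ and non--increasing in $\rho$. Everything we need about (\ref{maj}) and (\ref{model}) is contained in the next proposition.

\begin{prop}\label{P3}
Let $0<\lambda<e$ and $M_0\ge1$. There are constants $\sigma_0$ and $C$ such that the following hold for $M\le M_0$, with $\rho_k=\sigma_0+k/\lambda$.

1) For all $k\ge1$,
\begin{equation}\label{sharp}
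\|Y_k\|_{\rho_k}\le CM\,(k-1)!\ \rho_k^{-k},\qquad
\|S_k\|_{\rho_k}+\|B_k\|_{\rho_k}\le CM^2k^{-2}.
\end{equation}

2) For each $m$, the sequence $A_{k,m}$ is non--decreasing in $k$ and bounded by $CM\lambda^{-m}$.

3) The limits $\beta_m(g)=\lim_{k\to\infty}\beta_{k,m}(g)$ exist uniformly for $|g|\le M_0$, and there $|\beta_m(g)|\le CM_0\lambda^{-m}$.
\end{prop}

Put $h=1/\lambda$. We first estimate a single step of the recurrence.

\begin{lem}\label{step}
If $\|S_k\|_\rho<1$ and $\|Z_k\|_\rho<1$, then
\[
\|Y_{k+1}\|_{\rho+h}\le
\frac{\kappa(\rho)+\|B_k\|_\rho}{(1-\|S_k\|_\rho)(1-\|Z_k\|_\rho^2)}\ \|Y_k\|_\rho,
\qquad \kappa(\rho)=\frac1{e\,(\rho+h)\log(1+h/\rho)}.
\]
Moreover, $\kappa(\rho)\le\lambda/e$, and $\kappa(\rho)=\frac\lambda e\big(1-\frac h{2\rho}+O(\rho^{-2})\big)$ as $\rho\to\infty$.
\end{lem}

\pf Maximizing over real $n>0$ gives $n\,\rho^n(\rho+h)^{-n-1}\le\kappa(\rho)$. Hence $\|DF\|_{\rho+h}\le\kappa(\rho)\|F\|_\rho$, and the inequality follows from (\ref{maj}). The properties of $\kappa$ follow from $(1+r)\log(1+r)\ge r$ and Taylor's formula.\ep

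Since $\lambda<e$, each step gains a fixed factor. Choose $q$ with $\lambda/e<q<1$.

\begin{lem}\label{geom}
There is $\sigma_0\ge1$ such that for all $\sigma\ge\sigma_0$, $M\le M_0$ and $k\ge1$,
\[
\|Y_k\|_{\sigma+kh}\le\frac M\sigma\,q^{k-1},\qquad
\|S_k\|_{\sigma+kh}\le\frac12,\qquad \|Z_k\|_{\sigma+kh}\le\frac12 .
\]
\end{lem}

\pf Put $\mu=M/\sigma$. The first bound is clear for $k=1$. Suppose it holds up to $k$, and let $\rho=\sigma+kh$. Then $\|S_k\|_\rho\le\mu^2/(1-q^2)$. For small $\mu$ this gives $\|Z_j\|_\rho\le2\mu q^{j-1}$ for $j\le k$, and therefore $\|B_k\|_\rho\le2\mu^2/(1-q^2)$. If $\mu$ is below a threshold that depends only on $q$ and $\lambda$, the other two bounds hold, and the factor in Lemma \ref{step} is at most $q$. This closes the induction.\ep

\noindent{\bf Proof of Proposition \ref{P3}}\quad
For $j\le k$, apply Lemma \ref{geom} to $Y_j$ with $\sigma=\sigma_0+(k-j)h$. Since $j(k-j+1)\ge k$, we obtain
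\[
\|Y_j\|_{\rho_k}\le\frac{M\,q^{j-1}}{\sigma_0+(k-j)h}\le\frac{CM\,j\,q^j}k .
\]
Also $\|Z_j\|_{\rho_k}\le2\|Y_j\|_{\rho_k}$. Summing over $j$ gives the second bound in (\ref{sharp}), and $\|Z_k\|_{\rho_k}^2\le CM^2k^{-2}$.

We insert these improved bounds in Lemma \ref{step}. As $h/\rho_k=1/k+O(k^{-2})$, we find
\[
\|Y_{k+1}\|_{\rho_{k+1}}\le\frac\lambda e\,\Big(1-\frac1{2k}+\frac C{k^2}\Big)\,\|Y_k\|_{\rho_k}.
\]
Thus $\|Y_k\|_{\rho_k}\le CM\,k^{-1/2}(\lambda/e)^k$. By Stirling's formula, $(k-1)!\,\rho_k^{-k}$ is bounded below by a positive multiple of $k^{-1/2}(\lambda/e)^k$. This proves part 1.

The series $Y_{k+1}-DY_k$ has non--negative coefficients, so $A_{k+1,m}\ge A_{k,m}$. By part 1,
\[
A_{k,m}\le CM\,\rho_k^m\,\frac{(k-1)!}{(k+m-1)!}.
\]
The right hand side tends to $CM\lambda^{-m}$ as $k\to\infty$, which proves part 2.

For part 3, apply Lemma \ref{major} to (\ref{top1}) with $\gamma_+=1$, $\overline{\gamma_-}=g$ and $M=M_0$. It gives $|\beta_{k,m}|\le A_{k,m}$, and $|\beta_{k,m}-\beta_{j,m}|\le A_{k,m}-A_{j,m}$ for $j\le k$. Now use part 2.\ep

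We define the function of Theorem \ref{T2} by
\begin{equation}\label{Phidef}
\Phi(p;g)=\sum_{m\ge0}\beta_m(g)\,p^m .
\end{equation}
Since $\lambda<e$ and $M_0$ were arbitrary, $\Phi$ is holomorphic for $|p|<e$ and $g\in\C$. It is even in $p$ and real for real arguments, and $\Phi(p;0)=1$.

The first coefficients are easy to compute. We have $\beta_{k,0}=1$ for all $k$, and $u_2=x^2-gx^4+O(x^6)$, so $\beta_{2,2}=-g/6$. For $k\ge2$,
\[
u_{k+1}=D\big((1-\tfrac12gx^2)\,u_k\big)+O(x^{k+5}),\qquad\mbox{so}\qquad
\beta_{k+1,2}=\beta_{k,2}-\frac g{2k(k+1)}.
\]
Hence $\beta_2=-g/6-g/4=-5g/12$. This is the first formula in (\ref{Phi}).

\section{Late Terms and Optimal Truncation}\label{S4}

Throughout this section and the next, we assume (A). Fix $T_2\in(T,T_1)$, and choose $0<\delta\le T/4$ with $T^2+\delta^2<T_2^2$. Every real $t$ is at distance at least $\min\big(T_1,\sqrt{T^2+t^2/2}\,\big)$ from the complement of $\Omega$. We can therefore choose $d_1>T$ so that the discs of radius $d_1$ about the real points $|t|>\delta$ lie in $\Omega$ and stay away from $\pm iT$. We put
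\[
d(t)=|T+it|\quad\mbox{for }|t|\le\delta,\qquad d(t)=d_1\quad\mbox{for }|t|>\delta .
\]

\begin{prop}\label{P4}
Fix $\tau_0<e$. For large $k$, $0<\eps\le\tau_0T/k$, and all $t\in\R$,
\begin{equation}\label{upper}
|y_k(t)|\le\frac{C\,(k-1)!\ \eps^k}{d(t)^k\,(1+|t|)^{1+a}},\qquad
|E_k(t)-1|+|b_k(t)|\le\frac{C\,\eps^2}{(1+|t|)^2}.
\end{equation}
As $k\to\infty$, uniformly for these $\eps$ and for $|t|\le\delta$,
\begin{equation}\label{local}
y_k(t)=(k-1)!\,\eps^k\left\{\frac{\gamma_+\,\Phi\big(\frac{\eps k}{T-it};g\big)}{(T-it)^k}
+(-1)^{k-1}\frac{\gamma_-\,\Phi\big(\frac{\eps k}{T+it};\bar g\big)}{(T+it)^k}
+o\big(d(t)^{-k}\big)\right\}.
\end{equation}
\end{prop}

The proof rests on the following form of Darboux's principle. Let
\[
\Omega'=\{\,t:\ |\Im t|\le\min(T_2,\ T+\tfrac12|\Re t|)\,\}\setminus\{\pm iT\}\ \subset\ \Omega .
\]

\begin{lem}\label{darboux}
Let $f$ be holomorphic in $\Omega$ and $n\ge1$. Suppose $(T\mp it)^nf(t)\to(n-1)!\,\ell_\pm$ as $t\to\mp iT$ in $\Omega'$. Then as $l\to\infty$, uniformly for real $|t|\le\delta$,
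\[
\Big(-i\frac d{dt}\Big)^lf(t)=(n+l-1)!\left\{\frac{\ell_+}{(T-it)^{n+l}}
+\frac{(-1)^l\,\ell_-}{(T+it)^{n+l}}+o\big(d(t)^{-n-l}\big)\right\}.
\]
\end{lem}

\pf The formula is exact for the functions $(T\mp it)^{-n}$. After subtracting them, we may assume $\ell_\pm=0$. We use Cauchy's formula for $f^{(l)}(t)$ on the boundary of $\Omega'\cap\{|\Re z|\le3T_2\}$, with the discs of radius $1/l$ about $\pm iT$ removed. Write $d=d(t)$.

On the two circular arcs, $f=o(l^n)$ and $|z-t|\ge d-1/l$. So the arcs contribute $o(l!\,l^{n-1}d^{-l})$.

On the slanted segments, let $r$ be the distance from $z$ to the nearer of $\pm iT$. Since $|t|\le T/4$, we have $|z-t|^2\ge d^2+rT/\sqrt5+r^2$. Hence $|z-t|^{-l}\le d^{-l}e^{-c_0lr}$ for some $c_0>0$. Also $f=o(r^{-n})$ as $r\to0$. Substituting $r=s/l$ and using dominated convergence on $s\ge1$, we again obtain $o(l!\,l^{n-1}d^{-l})$.

On the rest of the contour $|z-t|\ge T_2>d$, so that part is exponentially smaller. Finally, $l!\,l^{n-1}$ is asymptotic to $(n+l-1)!$.\ep

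We apply this lemma to $c$ for $|t|\le\delta$, and use Cauchy's inequalities for $|t|>\delta$. We conclude that at every real $t$, with $d=d(t)$,
\begin{equation}\label{start}
\eta_1\prec M(t)\,x\quad\mbox{and}\quad\eta_1^*\prec M(t)\,x,\qquad
\mbox{where } M(t)=M_0\,(1+|t|)^{-1-a},
\end{equation}
for some $M_0\ge1$. Thus Lemma \ref{major} and Proposition \ref{P3} are available.

\begin{lem}\label{coef}
For each fixed $m$, as $k\to\infty$, uniformly for $|t|\le\delta$,
\[
\frac{\eta_{k,m}(t)}{(k+m-1)!}=\frac{\gamma_+\,\beta_m(g)}{(T-it)^{k+m}}
+(-1)^{k-1}\frac{\gamma_-\,\beta_m(\bar g)}{(T+it)^{k+m}}+o\big(d(t)^{-k-m}\big).
\]
\end{lem}

\pf Fix $j$. Near $\pm iT$, the distance from a point of $\Omega'$ to the complement of $\Omega$ is comparable to its distance from $\pm iT$. By Cauchy's inequalities, the asymptotics of $c$ and $c^*$ in (A) may therefore be differentiated in $\Omega'$. Since $\eta_{j,m}$ is homogeneous of weight $j+m$, its leading singularities are given by (\ref{top1}) and (\ref{top2}). So Lemma \ref{darboux} applies to $\eta_{j,m}$, with
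\[
n=j+m,\qquad \ell_+=\gamma_+\beta_{j,m}(g),\qquad \ell_-=(-1)^{j-1}\gamma_-\beta_{j,m}(\bar g).
\]
Next, take $M=M_0$ in (\ref{tail}). This gives
\[
\Big|\,\eta_{k,m}-\Big(-i\frac d{dt}\Big)^{k-j}\eta_{j,m}\Big|
\le(k+m-1)!\ d(t)^{-k-m}\,(A_{k,m}-A_{j,m}).
\]
We let first $k\to\infty$ and then $j\to\infty$, and use parts 2 and 3 of Proposition \ref{P3}.\ep

\noindent{\bf Proof of Proposition \ref{P4}}\quad
Choose $\lambda\in(\tau_0,e)$ and write $d=d(t)$. As $d\ge T$, there is $\varrho<1$ such that $\eps\rho_k/d\le\varrho$ for all large $k$. By Lemma \ref{major}, (\ref{start}) and (\ref{sharp}),
\begin{equation}\label{dom}
\eps^{k+m}|\eta_{k,m}(t)|\le CM(t)\,(k-1)!\,(\eps/d)^k\,\varrho^m .
\end{equation}
Thus (\ref{expand}) converges to $\eta_k$. Since $|y_k|=|\eta_k|$, the first bound in (\ref{upper}) follows. Since $S_k$ and $B_k$ are divisible by $x^2$,
\[
|E_k^2-1|+|b_k|\le(\eps\rho_k/d)^2\,\big(\|S_k\|_{\rho_k}+\|B_k\|_{\rho_k}\big)\le C\eps^2M(t)^2 .
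\]
This is the second bound. It implies $\omega_k=\eps^{-1}\int_0^tb_k\,ds=O(\eps)$, so we may replace $y_k$ by $\eta_k$ in (\ref{local}).

Divide (\ref{expand}) by $(k-1)!\,(\eps/d)^k$. For fixed $m$ we have $(k+m-1)!/(k-1)!=k^m(1+o(1))$. By Lemma \ref{coef}, the $m^{\rm th}$ term therefore differs by $o(1)$ from the corresponding term of (\ref{local}), with $\Phi$ expanded as in (\ref{Phidef}). The terms of the first series are $O(\varrho^m)$ by (\ref{dom}), and those of the second are $O((\tau_0/\lambda)^m)$. So we may sum over $m$.\ep

\noindent{\bf Remark}\quad Formula (\ref{shape}) follows at once. For $|t|\le k^{-1/4}$, the first arguments of $\Phi$ in (\ref{local}) equal $\tau+o(1)$. For $|t|>k^{-1/4}$, both $d(t)^{-k}$ and $|T\pm it|^{-k}$ are $o(T^{-k})$, and we use (\ref{upper}).

\section{Analysis of the Transition Integral}\label{S5}

We now stop the iteration near the optimal order. Of the two terms in (\ref{shape}), only the first resonates with the gap.

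\begin{lem}\label{integral}
Let $k=T/\eps+o(\eps^{-1/2})$. As $\eps\to0$, we have $\int_\R|y_k|\,ds=O(\eps\,e^{-T/\eps})$, and uniformly for $t\in\R$,
\[
\int_{-\infty}^ty_k(s)\,e^{-is/\eps}\,ds=\pi\eps\,e^{-T/\eps}
\left\{\gamma_+\Phi(1;g)\Big(1+\erf\Big(\frac t{\sqrt{2\eps T}}\Big)\Big)+o(1)\right\}.
\]
\end{lem}

\pf Put $v=T/\eps$ and $s=T\xi/\sqrt v$. Since $k-v=o(\sqrt v)$, Stirling's formula gives
\[
(k-1)!\ v^{-k}\ ds=\sqrt{2\pi}\ \eps\ e^{-v}\,(1+o(1))\ d\xi .
\]
By (\ref{upper}), the region $|s|>\delta$ contributes $o(\eps e^{-v})$ to $\int|y_k|\,ds$. For $|s|\le\delta$,
\[
(T/d(s))^k=(1+\xi^2/v)^{-k/2}\le e^{-c_0\xi^2}
\]
for some $c_0>0$. This proves the first statement. It also shows that the region $|\xi|>L$ contributes an arbitrarily small multiple of $\eps e^{-v}$ when $L$ is large.

For $|\xi|\le L$ we use (\ref{shape}), in which $\tau\to1$. Expanding the logarithms gives
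\[
\frac{e^{-is/\eps}}{(1-is/T)^k}=e^{-\xi^2/2}+o(1),\qquad
\frac{e^{-is/\eps}}{(1+is/T)^k}=e^{-2i\sqrt v\,\xi}\,e^{-\xi^2/2}+o(1).
\]
One integration by parts shows that the second function has integral $o(1)$, uniformly over subintervals of $[-L,L]$. The first gives
\[
\int_{-\infty}^{t/\sqrt{\eps T}}e^{-\xi^2/2}\,d\xi=\sqrt{\frac\pi2}\,\Big(1+\erf\Big(\frac t{\sqrt{2\eps T}}\Big)\Big)
\]
when we let $L\to\infty$.\ep

\section{A Flow on Square Summable Sequences}\label{S6}

In this section $\eps$ is fixed and need not be small. We write all steps of a convergent iteration as a single autonomous differential equation.

For a $2\times2$ matrix $U$ with entries $U^{ij}$, define
\[
r(U)=1+2\,U^{12}U^{21},\qquad
N(U)=\begin{pmatrix}0&-U^{11}U^{12}\\ U^{21}U^{22}&0\end{pmatrix}.
\]
If $\det U=1$, then $U\sigma_zU^{-1}=r(U)\,\sigma_z+2N(U)$. Since $H_k=\frac12E_kU_k\sigma_zU_k^{-1}$, equations (\ref{iter}) and (\ref{Hk}) say that for $k\ge1$,
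\begin{equation}\label{back}
E_{k-1}=r(U_k)\,E_k,\qquad \eps\,U_k'=i\,E_{k+1}\,U_k\,N(U_{k+1}).
\end{equation}
If $E_k$ has a limit $E_\infty$, it is natural to use $s=\eps^{-1}\int E_\infty\,dt$ as the time. This leads us to the system
\begin{equation}\label{flow}
\frac{dU_k}{ds}=i\,R_{k+1}\,U_k\,N(U_{k+1}),\quad k\ge1,\qquad\mbox{where}\quad
R_k=\prod_{j>k}r(U_j).
\end{equation}
We regard it as an equation for $X=(U_k-{\bf 1})_{k\ge1}$ in the space $\ell^2$ of square summable sequences of complex matrices, with the Hilbert--Schmidt norm.

\begin{lem}\label{entire}
For every $X(0)\in\ell^2$, the solution of (\ref{flow}) is an entire function of $s$ with values in $\ell^2$. If every $U_k(0)$ is in $SU(2)$, then so is every $U_k(s)$ for real $s$.
\end{lem}

\pf We have $|R_k|\le\exp\|X\|^2$. Thus the right hand side of (\ref{flow}) is a holomorphic vector field $V$ on $\ell^2$ that is bounded on bounded sets, and $V(0)=0$. In particular, $\|V(X)\|\le L\|X\|$ for $\|X\|\le1$, with an absolute constant $L$. By Gronwall's inequality along rays, a solution with $\|X(0)\|<1$ is holomorphic in the disc
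\[
|s|<L^{-1}\log\big(1/\|X(0)\|\big).
\]

Now let $X(0)$ be arbitrary, and fix any disc about $0$. For each $K$, the tail $(U_k)_{k\ge K}$ satisfies the same system (\ref{flow}), with shifted indices. Its initial norm tends to zero as $K\to\infty$. So for large $K$, the tail is holomorphic in the chosen disc. Once the tail is known, the equation for $U_{K-1}$ is {\it linear}, with holomorphic coefficients. Hence $U_{K-1}$ is holomorphic in the same disc. Repeating this for $U_{K-2},\dots,U_1$ proves the first statement.

If all the $U_k$ are real multiples of matrices in $SU(2)$, then $R_k$ is real and $iN(U_k)$ is traceless and anti--Hermitian. So $V$ maps the closed real subspace of such sequences into itself. The determinants are constant because $N$ is traceless. This proves the second statement.\ep

\begin{lem}\label{realize}
Let $(p_k)_{k\ge1}$ be a square summable complex sequence. There is an analytic germ $c$ at $t_0$ whose iteration satisfies $y_k(t_0)=p_k$ for all $k$, and which has a representation (\ref{unif}) by entire functions.
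\end{lem}

\pf Put $\mathcal E_k=(1+\sum_{j\le k}|p_j|^2)^{1/2}$, with $\mathcal E_0=1$, and
\[
U_k(0)=W\big(p_k/(\mathcal E_k+\mathcal E_{k-1})\big),
\]
with $W$ as in (\ref{Wdef}). Then $X(0)\in\ell^2$ and $r(U_k(0))=\mathcal E_{k-1}/\mathcal E_k>0$. Let $U_k(s)$ be the solution given by Lemma \ref{entire}. All the $R_k(s)$ are entire. By continuity in $\ell^2$, they are all positive on a common real neighborhood of $s=0$. There we define
\[
t(s)=t_0+\eps\int_0^sR_0\,ds',\qquad E_k=\frac{R_k}{R_0},\qquad
H_k=\tfrac12E_k\,U_k\sigma_zU_k^{-1}\quad(k\ge1).
\]
Then $E_0=1$, and (\ref{flow}) turns into (\ref{back}) in the variable $t$. So the $H_k$ are related by (\ref{iter}) and have the form (\ref{Hk}), with $y_k=2E_kU_k^{21}U_k^{22}$. At $s=0$ the $U_k$ have positive diagonal entries, $E_k=\mathcal E_k$, and $y_k=p_k$. The coupling $c=y_1/\eps$ satisfies
\[
c(t(s))\,t'(s)=2R_1\,U_1^{21}U_1^{22},\qquad
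c^*(t(s))\,t'(s)=-2R_1\,U_1^{11}U_1^{12}.
\]
The right hand sides and $t(s)$ are entire.\ep

\begin{lem}\label{jets}
The numbers $y_1(t_0),\dots,y_k(t_0)$ determine $c(t_0),\dots,c^{(k-1)}(t_0)$.
\end{lem}

\pf We have $y_k(t_0)=\eta_k(t_0)$. It suffices to show that $\eta_k$ is a smooth function of $c,\dots,c^{(k-1)}$ that is affine in $c^{(k-1)}$, with an invertible real linear part. This is clear for $k=1$. Suppose it holds up to $k$. By (\ref{rec}), $\zeta_k$ and $b_k$ involve at most $k-1$ derivatives of $c$, and $E_{k-1}$ involves at most $k-2$. So $c^{(k)}$ enters $\eta_{k+1}$ only through the term $\eta_k'$ in $\zeta_k'$. For fixed $E>0$, the map $\eta\mapsto\eta/(\sqrt{E^2+|\eta|^2}+E)$ is a diffeomorphism of $\C$ onto the unit disc. Its differential is therefore invertible, and the induction proceeds.\ep

\section{Proofs of the Theorems}\label{S7}

\noindent{\bf Proof of Theorem \ref{T1}}\quad
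By (\ref{Hk}), $E_k(t_0)$ is bounded exactly when $(y_k(t_0))\in\ell^2$. Lemma \ref{realize} shows that every square summable sequence arises from an analytic germ that satisfies (\ref{unif}). Lemma \ref{jets} shows that no other analytic germ gives the same sequence. This proves part 1.

Suppose now that the coupling has a complex pole, and that $E_k(t_0)$ is bounded for some $t_0\in I$. Let $\mathcal X$ be the Riemann surface of the pair $(c,c^*)$, obtained by continuation along all paths in $\C$ and completed by its poles and algebraic branch points. It is connected, and it does not depend on $t_0$. The functions $c$ and $c^*$ are meromorphic on $\mathcal X$. The function $t$ is holomorphic and not constant, so $\mathcal X$ is not compact.

By hypothesis, $c\,dt$ or $c^*dt$ has a pole at a point $Q\in\mathcal X$ with $t(Q)\notin\R$. Continuation along the conjugate path gives a point $\bar Q$ at which the other form has a pole. Since $t(\bar Q)=\overline{t(Q)}$, the two points are distinct.

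Consider the entire functions in (\ref{unif}). At each $s$ with $t'(s)\ne0$, the functions $f/t'$ and $f^*/t'$, expressed in terms of $t$, are a continuation of $(c,c^*)$. At the isolated zeros of $t'$ they define at worst poles and algebraic branch points. We thus obtain a non--constant holomorphic map $\Lambda:\C\to\mathcal X$. It pulls $c\,dt$ and $c^*dt$ back to the entire forms $f\,ds$ and $f^*ds$. The pullback of a pole under a non--constant holomorphic map is a pole. Hence $\Lambda$ omits $Q$ and $\bar Q$.

By the uniformization theorem, every non--compact Riemann surface other than $\C$ and $\C\setminus\{0\}$ is covered by the unit disc \cite[Chapter IV]{FK}. The surface $\mathcal X\setminus\{Q,\bar Q\}$ is not one of these two exceptions. Otherwise, its embedding in the sphere would extend injectively over $Q$ and $\bar Q$, and $\mathcal X$ would be the whole sphere, which is compact. So $\Lambda$ lifts to a bounded entire function and is constant. This is a contradiction.

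Thus the non--decreasing sequence $E_k(t_0)$ tends to infinity for every $t_0\in I$. The statement about integrals follows by monotone convergence.\ep

\noindent{\bf Proof of Theorem \ref{T2}}\quad
We constructed $\Phi$ and proved the first formula in (\ref{Phi}) in Section \ref{S3}. Part 1 was proven at the end of Section \ref{S4}.

For part 2, equation (\ref{Hk}) gives
\[
a_1'=-\frac i{2\eps}\ \overline{y_k}\ e^{2i\Theta}\,a_2,\qquad
a_2'=-\frac i{2\eps}\ y_k\ e^{-2i\Theta}\,a_1 .
\]
By Lemma \ref{integral}, the coefficients have $L^1$ norm $O(e^{-T/\eps})$. So the solution with the prescribed limits at $-\infty$ exists. Since $|a_1|^2+|a_2|^2=1$, it satisfies $a_2=O(e^{-T/\eps})$ and then $a_1=1+O(e^{-2T/\eps})$. As $1\le E_{k-1}\le E_k$, (\ref{upper}) shows that $2\Theta(s)=s/\eps+O(\eps)$, uniformly on $\R$. Therefore,
\[
a_2(t)=-\frac i{2\eps}\int_{-\infty}^ty_k(s)\,e^{-is/\eps}\,ds+O(\eps\,e^{-T/\eps}),
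\]
and Lemma \ref{integral} gives (\ref{hist}).

It remains to compute $\Phi(1;g)$, whose value we have not used so far. Under (A), all derivatives of $c$ tend to zero as $t\to\pm\infty$. So does each $y_j$, and the off--diagonal entries of $U_1,\dots,U_{k-1}$ vanish in these limits. Hence $|a_2(+\infty)|$ is the modulus of the transition amplitude between the eigenstates of $H_0$.

The coupling (\ref{RZ}) satisfies (A) with $T_1=2T$ and $\gamma_\pm=\gamma$. By the formula of Rosen and Zener quoted there, its amplitude has modulus $|\sin(\pi\gamma/2)|\sech(T/\eps)$. Comparing with (\ref{hist}) and letting $\eps\to0$, we obtain
\[
\pi\gamma\,|\Phi(1;\gamma^2)|=2\,|\sin(\pi\gamma/2)|\qquad\mbox{for all }\gamma>0 .
\]
The function $\Phi(1;g)$ is entire, real for real $g$, and equal to $1$ at $g=0$. So the second formula in (\ref{Phi}) holds for small $g>0$, and hence for all $g$.\ep

\end{document}
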